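\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cal}{\mathcal}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Cobham's theorem for two discrete subgroups]{Cobham's theorem for the real line with two discrete subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sets definable in both $(\R,<,+,\Z,\Z a)$ and $(\R,<,+,\Z,\Z b)$ for arbitrary irrational $a$ and $b$. For almost every $a$, including $e$ and all quadratic numbers, and for every $b$, the analogue of Cobham's theorem holds if and only if both $1,a,b$ and $1,1/a,1/b$ are linearly independent over $\Q$. For all $a$ and $b$, the first condition holds if and only if every bounded set definable in both structures is semilinear. The second holds if and only if every set of integers definable in both is invariant under a non-zero translation up to a set of Banach density zero. The full analogue can fail even for algebraically independent $a$ and $b$.
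\end{abstract}
\maketitle

\section{Introduction}

For an irrational number $a$, let $\Cal R_a:=(\R,<,+,\Z,\Z a)$. Hieronymi \cite{H} showed that this structure is governed by the Ostrowski numeration system of $a$, and that its theory is decidable when $a$ is quadratic. Two such structures cannot in general be combined: if
\begin{itemize}
\item[(I)] $1,a,b$ are linearly independent over $\Q$,
\end{itemize}
then $(\R,<,+,\Z,\Z a,\Z b)$ defines multiplication, by Hieronymi and Tychonievich \cite{HT}. Question 6 of \cite{H} concerns the intersection of $\Cal R_a$ and $\Cal R_b$. Assuming (I), must a set definable in both be definable in $(\R,<,+,\Z)$? This would be an analogue of Cobham's theorem \cite{Cobham} that a set of natural numbers recognizable in two multiplicatively independent bases is ultimately periodic. Hieronymi, Manthe and Schulz \cite{HMS} gave a positive answer when $a$ and $b$ are both quadratic.

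We treat arbitrary irrational numbers. Since multiplying $a$ by a non-zero rational does not change the definable sets, we assume throughout that $a,b>1$ are irrational. It turns out that a second condition is needed:
\begin{itemize}
\item[(II)] $1,1/a,1/b$ are linearly independent over $\Q$.
\end{itemize}
Let $[a_0;a_1,\dots]$ be the continued fraction expansion of $a$. We call $a$ \textbf{recurrent} if for some $k_0$ every finite block of $(a_k)_{k\geq k_0}$ occurs infinitely often. Quadratic numbers are recurrent, and so is almost every number, in the sense of both measure and category. We call $a$ \textbf{Hurwitzian} if there are polynomials $P_0,\dots,P_{p-1}$ with $a_{jp+i}=P_i(j)$ for all large $j$. Euler's number $e$ is an example. Our main result is the following.

\begin{thmA} Let $a$ be recurrent or Hurwitzian, and let $b$ be arbitrary. The following are equivalent:
\begin{enumerate}
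\item every set that is $\emptyset$-definable in $\Cal R_a$ and definable in $\Cal R_b$ is definable in $(\R,<,+,\Z)$,
\item both \emph{(I)} and \emph{(II)} hold.
\end{enumerate}
\end{thmA}

Here, unlike in \cite{H}, definable sets may use real parameters, while $\emptyset$-definable sets may not. Theorem \ref{thm:main} also describes the intersection exactly when just one of (I) and (II) holds. For quadratic $a$ the two conditions are equivalent, which is why only one of them is visible in \cite{HMS}. For every other $a$, the number $b=2a/(a+1)$ satisfies (I) but not (II). We will see that for this pair the question as posed has a negative answer.\newline

The two conditions control different parts of the structures, and this can be made precise without any assumption on $a$. Call a set \textbf{common} if it is definable in both $\Cal R_a$ and $\Cal R_b$.

\begin{thmB} Condition \emph{(I)} holds if and only if every bounded common set is definable in $(\R,<,+)$.
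\end{thmB}

For $Z\subseteq\Z^n$ and $N\geq 1$, let $\Delta_N(Z)$ be the set of $m\in\Z^n$ such that for some standard basis vector $\mathbf e_i$ exactly one of $m$ and $m+N\mathbf e_i$ lies in $Z$.

\begin{thmC} Condition \emph{(II)} holds if and only if for every common $Z\subseteq\Z^n$ there is $N\geq1$ such that $\Delta_N(Z)$ has Banach density zero. If \emph{(II)} holds, $a$ and $b$ are algebraic and $n=1$, then for such $N$ the set $\Delta_N(Z)$ has at most $(\log L)^{O(1)}$ elements in any interval of length $L$.
\end{thmC}

The exceptional set in Theorem C cannot be avoided, and some hypothesis on $a$ is needed in Theorem A.

\begin{thmD} There are algebraically independent $a,b$ and a subset of $\N$ that is $\emptyset$-definable in both $\Cal R_a$ and $\Cal R_b$, but not definable in $(\R,<,+,\Z)$.
\end{thmD}

Cobham's theorem has been extended to several variables by Sem\"enov \cite{Semenov}, to Pisot numeration systems by B\`es \cite{Bes}, to substitutions by Durand \cite{Durand}, and to sets of real numbers by Boigelot, Brusten, Bruy\`ere and Leroux \cite{BBB,BBL}. In these results, as in \cite{HMS}, each numeration system is self-similar, and the proof plays two scaling factors against each other. The Ostrowski system of a non-quadratic number need not have any self-similarity, and its digits may be unbounded. Our arguments are additive instead. Countable sets definable in $\Cal R_a$ are tied to the group $\Z+\Z a$, and this leads to Theorem B. Definable sets of integers are tied to the rotation by $1/a$, and this leads to Theorem C. For Theorem A we show that the gaps of a common set of integers yield simultaneous rational approximations of $1/a$ and $1/b$. These force the gap lengths to grow faster than the continued fraction of $a$ allows.

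The starting point is the theorem of Hieronymi, Ma, Oei, Schaeffer, Schulz and Shallit \cite{Sturm} that the structures $\Cal R_a$ are uniformly presented by B\"uchi automata, which builds on the adder of Baranwal, Schaeffer and Shallit \cite{BSS}. There the digits are written in binary. We need a sharper version in which the automaton sees only Presburger properties of the digits, and we prove it in Section 3.

\subsection*{Notation} The set $\N$ contains $0$. For $x\in\R^n$ we write $|x|$ for the maximum norm and $\|x\|$ for the distance from $x$ to $\Z^n$. We set $\T:=\R/\Z$, $\alpha:=1/a$, $\beta:=1/b$ and $\Gamma_a:=\Z+\Z a$. A set is \textbf{semilinear} if it is definable in $(\R,<,+)$, and \textbf{Presburger} if it is definable in $(\Z,<,+)$. By quantifier elimination \cite{Weis,Miller}, the sets definable in $(\R,<,+,\Z)$ are the finite unions of sets $Z+Y$ with $Z\subseteq\Z^n$ Presburger and $Y\subseteq[0,1)^n$ semilinear. A subset of $\Z^n$ has \textbf{Banach density zero} if the largest proportion it occupies in a cube of side $L$ tends to $0$ as $L\to\infty$.

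\section{Diophantine approximations}

We collect what is needed about the continued fraction $a=[a_0;a_1,\dots]$. Note that $a_k\geq1$ for all $k\in\N$.

\begin{defn} Set $u_{-1}:=0$, $u_0:=1$, $\delta_{-1}:=a$, $\delta_0:=1$, and for $k\geq0$
\[
u_{k+1}:=a_ku_k+u_{k-1},\qquad \delta_{k+1}:=\delta_{k-1}-a_k\delta_k .
\]
Let $\pi:\Gamma_a\to\Z$ map $n+ma$ to $n$.
\end{defn}

\noindent The $u_k$ are the denominators of the convergents of $\alpha$. The following is standard, see \cite[Chapters I and II]{RS}.

\begin{fact}\label{fact:cf} The $\delta_k$ decrease to $0$, and for all $k\geq 0$:
\begin{itemize}
\item[(i)] $\delta_{k-1}<(a_k+1)\delta_k$, $\ u_k\leq u_{k+1}\leq(a_k+1)u_k$ and $u_{k+2}\geq 2u_k$;
\item[(ii)] $\delta_{k-1},\delta_k$ is a basis of $\Gamma_a$, $\ \pi(\delta_k)=(-1)^ku_k$ and $u_k\delta_{k-1}+u_{k-1}\delta_k=a$;
\item[(iii)] $\sum_{0\leq j<k}a_ju_j\leq 2u_k$ and $\sum_{j\geq k}a_j\delta_j\leq 2\delta_{k-1}$;
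\item[(iv)] $\|u_k\alpha\|\leq 1/u_{k+1}$, and $\|n\alpha\|\geq 1/(2u_k)$ whenever $0<n<u_k$.
\end{itemize}
The set $U:=\{u_k:k\geq0\}$ consists of the $n\geq1$ with $\|n\alpha\|<\|n'\alpha\|$ for all $0<n'<n$. In particular, $U$ is $\emptyset$-definable in $\Cal R_a$.
\end{fact}

\noindent The greedy algorithm writes each $n\in\N$ as $\sum_j d_ju_j$ with $0\leq d_j\leq a_j$ and $\sum_{j<k}d_ju_j<u_k$ for all $k$. This is the \textbf{Ostrowski representation} of $n$. For negative $n$ we negate the digits of $-n$. Set $n_{<k}:=\sum_{j<k}d_ju_j$ and $n_{\geq k}:=n-n_{<k}$. By Fact \ref{fact:cf}(ii) and (iii),
\begin{equation}\label{eq:split}
|n_{<k}|<u_k\quad\text{and}\quad\|n_{\geq k}\,\alpha\|\leq 2/u_k .
\end{equation}

\begin{lem}\label{lem:lattice} Let $\gamma=r\delta_{k-1}+s\delta_k$ with $r,s\in\Z$. If $|\gamma|\leq M\delta_{k-1}$ and $|\pi(\gamma)|\leq M'u_k$, then $|r|,|s|\leq M+M'$.
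\end{lem}
\begin{proof} Put $\sigma:=(-1)^k\pi(\gamma)=su_k-ru_{k-1}$. By Fact \ref{fact:cf}(ii), $ra=\gamma u_k-\sigma\delta_k$ and $sa=\gamma u_{k-1}+\sigma\delta_{k-1}$. Now use $u_k\delta_{k-1}\leq a$.
\end{proof}

\noindent We will cut and paste representations, so it is convenient to allow redundancy.

\begin{defn} A \textbf{digit sequence} is an element $d\in\Z^{\N}$ with $|d_k|\leq 5a_k$ for all $k$. We put $\langle d\rangle:=\sum_kd_k\delta_k$, and $[d]:=\sum_kd_ku_k$ if $d$ has finite support.
\end{defn}

\begin{lem}\label{lem:expand}
\begin{itemize}
\item[(i)] Let $k\geq1$. Every $n\in\Z$ with $|n|\leq2u_k$ is $[d]$ for a digit sequence $d$ supported in $[0,k)$.
\item[(ii)] Let $k\geq 0$. Every $x\in\R$ with $|x|\leq2\delta_{k-1}$ is $\langle e\rangle$ for a digit sequence $e$ supported in $[k,\infty)$. If $x\in\Gamma_a$, we can take $e$ to have finite support.
\end{itemize}
\end{lem}
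\begin{proof} We can assume $n,x\geq0$. Expand greedily, starting with $u_{k-1}$ in (i) and with $\delta_k$ in (ii). By Fact \ref{fact:cf}(i), the digit at the starting position $j$ is at most $4a_j$, and the digit at any other position $j$ is at most $a_j$.

Let $x\in\Gamma_a$. For large $l\geq k+2$, the remainder $\rho:=x-\sum_{j<l}e_j\delta_j$ satisfies $0\leq\rho<\delta_{l-1}$ and
\[
|\pi(\rho)|\leq|\pi(x)|+4a_ku_k+2u_l\leq3u_l.
\]
So $\rho=r\delta_{l-1}+s\delta_l$ with $|r|,|s|\leq4$. Replace $e_{l-1}$ by $e_{l-1}+r$, $e_l$ by $s$, and all later digits by $0$.
\end{proof}

\noindent The theorems of Roth and Schmidt will be used only for the second part of Theorem C.

\begin{fact}[{\cite[Chapters V and VI]{Schmidt}}]\label{fact:schmidt} Let $\alpha,\beta$ be real algebraic numbers with $1,\alpha,\beta$ linearly independent over $\Q$, and let $\eps>0$. Then there is $c>0$ such that $\|n\alpha\|\geq cn^{-1-\eps}$ and $\max\{\|n\alpha\|,\|n\beta\|\}\geq cn^{-1/2-\eps}$ for all $n\geq1$.
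\end{fact}

\section{Coding $\Cal R_a$ by automata}

\begin{defn} A \textbf{code} of $x\in\R$ is a pair $(d,e)$ of digit sequences such that $d$ has finite support and $x=[d]+\langle e\rangle$. A code of a point of $\R^n$ is a tuple of codes of its coordinates, regarded as an element of $(\Z^{2n})^{\N}$.
\end{defn}

\noindent Every $x$ has a \textbf{greedy code}, given by the Ostrowski representation of $\lfloor x\rfloor$ and the greedy expansion of $x-\lfloor x\rfloor$.

\begin{defn} A set $R\subseteq(\Z^n)^{\N}$ is \textbf{regular} if there are a finite set $\Sigma$, a map $\tau:\Z^{n+1}\to\Sigma$ with Presburger fibers, and a B\"uchi automaton over $\Sigma$ that accepts the word $(\tau(a_k,x_k))_{k\in\N}$ if and only if $x\in R$.
\end{defn}

\noindent Regular sets are closed under Boolean operations by B\"uchi's theorem \cite{Buchi}. They are closed under projections by the argument of Feferman and Vaught \cite{FV}. Indeed, replace $\tau$ by the map $(c,x)\mapsto\{\tau(c,x,y):y\in\Z\}$, which again has Presburger fibers, and let the new automaton guess one letter from each set it reads.

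\begin{lem}\label{lem:carry} Let $M\in\N$ and $\gamma\in\Gamma_a$. The set of $f\in\Z^{\N}$ such that $|f_k|\leq Ma_k$ for all $k$ and $\sum_kf_k\delta_k=\gamma$ is regular.
\end{lem}
\begin{proof} Suppose $|f_k|\leq Ma_k$ for all $k$. Write $\rho_k:=\gamma-\sum_{j<k}f_j\delta_j=r_k\delta_{k-1}+s_k\delta_k$ with $r_k,s_k\in\Z$. Then $(r_0,s_0)$ depends only on $\gamma$, and
\[
r_{k+1}=a_kr_k+s_k-f_k,\qquad s_{k+1}=r_k.
\]
If the sum is $\gamma$, then $|\rho_k|\leq2M\delta_{k-1}$ and $|\pi(\rho_k)|\leq(|\pi(\gamma)|+2M)u_k$. Hence $|r_k|,|s_k|\leq B:=4M+|\pi(\gamma)|$ for all $k$, by Lemma \ref{lem:lattice}. Conversely, this bound implies $\rho_k\to0$. For fixed $r_k,s_k,r_{k+1},s_{k+1}$ the recursion is a Presburger condition on $(a_k,f_k)$. So an automaton with states $\{-B,\dots,B\}^2$ can check the bound.
\end{proof}

\begin{prop}\label{prop:regular} If $X\subseteq\R^n$ is $\emptyset$-definable in $\Cal R_a$, then the set of all codes of points of $X$ is regular.
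\end{prop}
\begin{proof} The set of all codes is regular. Fix $M\in\N$ and $m\in\Z$. For finitely supported $f$ with $|f_k|\leq Ma_k$, we have $\sum f_ku_k=m$ if and only if $\sum(-1)^kf_k\delta_k\in m+\Z a$. The last sum is at most $2Ma$ in absolute value, so only finitely many elements of $m+\Z a$ can occur. Hence the condition is regular by Lemma \ref{lem:carry}.

Now let $(d,e),(d',e'),(d'',e'')$ be codes of $x,x',x''$. Then $x+x'=x''$ if and only if for some integer $m$ with $|m|\leq30a$,
\[
\sum(d_k+d'_k-d''_k)u_k=m\quad\text{and}\quad\sum(e_k+e'_k-e''_k)\delta_k=-m .
\]
This handles addition and equality. Next, $x\geq0$ if and only if $x$ has a code with non-negative digits, and $x\in\Z$ if and only if $x$ has a code with $e=0$. Finally, $x\in\Z a$ if and only if $\sum((-1)^kd_k+e_k)\delta_k\in\Z a$, and again only finitely many values can occur. The statement follows by induction on formulas.
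\end{proof}

\subsection*{Colors} Let $X\subseteq\R^n$ be definable in $\Cal R_a$, say $X=\{x:(x,c)\in X'\}$ with $X'$ $\emptyset$-definable. Fix a code of $c$, and fix $\tau$ and an automaton for the codes of points of $X'$. A \textbf{block} on an interval $J\subseteq\N$ is a map $J\to\Z^{2n}$. Together with the $a_k$ and the code of $c$, a block determines through $\tau$ a word over $\Sigma$.

If $J$ is finite, the \textbf{color} of the block records, for each pair of states, whether the automaton can pass from the first to the second on this word, and whether it can do so through an accepting state. If $J$ is infinite, the color is the set of states from which the word is accepted. Altogether there are finitely many colors.

\begin{lem}\label{lem:color}
\begin{itemize}
\item[(i)] Partition $\N$ into finitely or infinitely many intervals. Suppose two elements of $(\Z^{2n})^{\N}$ have the same color on each of these. If one is a code of a point of $X$, then so is the other.
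\item[(ii)] There is a finite list of Presburger formulas with the following property. For every $k$ and all blocks on $[0,k)$ and $(k,\infty)$, the set of entries at position $k$ that complete these blocks to a code of a point of $X$ is defined by a formula from the list with integer parameters.
\end{itemize}
\end{lem}
\begin{proof} For (i), replace an accepting run piece by piece. The set in (ii) is a union of fibers of $\tau$, with $a_k$ and the $k$-th digits of $c$ as parameters.
\end{proof}

\section{Bounded sets}

In this section we prove that (I) implies the semilinearity of bounded common sets.

\subsection*{Three properties of $\Cal R_a$} The first lemma says that definable sets repeat themselves. For graphs of continuous functions a property of this kind was studied by Hieronymi and Walsberg \cite{HW}.

\begin{lem}\label{lem:repeat} Let $X\subseteq\R^n$ be definable in $\Cal R_a$. There is $C$ such that for all $x_0,\dots,x_C\in\R^n$ and $\eps>0$ there are $i\neq j$ and $t\in\R^n$ with $|x_i+t-x_j|<\eps$ and
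\[
y\in X\iff y+t\in X\qquad\text{for all $y$ near $x_i$.}
\]
\end{lem}
\begin{proof} Let $C$ be the number of colors. Take greedy codes of the $x_i$, and take $k$ with $\delta_{k-1}<\eps$ such that their integer parts are supported in $[0,k)$. Let $\gamma_i$ be the point coded by the digits of $x_i$ below $k$, so that $x_i-\gamma_i\in[0,\delta_{k-1})^n$. Two of the codes, say those of $x_i$ and $x_j$, have the same color on $[0,k)$. By Lemma \ref{lem:expand}(ii) and Lemma \ref{lem:color}(i), $\gamma_i+\rho\in X$ if and only if $\gamma_j+\rho\in X$, whenever $|\rho|\leq2\delta_{k-1}$. Set $t:=\gamma_j-\gamma_i$.
\end{proof}

\noindent The second lemma adapts an argument used for counting quantifiers in $\omega$-automatic structures \cite{KL,KRB}.

\begin{lem}\label{lem:shuffle} Let $X\subseteq\R$ be definable in $\Cal R_a$ and meet infinitely many cosets of $\Gamma_a$. Then there are $x\in X$ and non-zero $\eta_0,\eta_1,\ldots\in\Gamma_a$ such that $\sum|\eta_i|<\infty$ and $x+\sum_{i\in S}\eta_i\in X$ for every $S\subseteq\N$. In particular, $X$ is uncountable.
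\end{lem}
\begin{proof} Take codes of finitely many elements of $X$ from distinct cosets, more than there are colors. By Ramsey's theorem there are $k_0<k_1<\cdots$, beyond the supports of the integer parts, such that the color of each of these codes on $[k_i,k_{i+1})$ does not depend on $i$. Two of them, say $(d,e)$ and $(d',e')$, share this color. Let $x$ and $x'$ be their values, and set
\[
\eta_i:=\sum_{k_i\leq k<k_{i+1}}(e'_k-e_k)\delta_k.
\]
By Lemma \ref{lem:color}(i), $x+\sum_{i\in S}\eta_i\in X$ for every $S$. Since $x'-x\notin\Gamma_a$, infinitely many $\eta_i$ are non-zero. Discard the others.
\end{proof}

\noindent The third lemma shows that there is no definable local group between the countable ones and the whole line.

\begin{lem}\label{lem:group} Let $H\subseteq(-\eps,\eps)$ be uncountable and definable in $\Cal R_a$. Suppose that $H=-H$ and $(H+H)\cap(-\eps,\eps)\subseteq H$. Then $H$ is a neighborhood of $0$.
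\end{lem}
\begin{proof} Take $x$ and $(\eta_i)$ from Lemma \ref{lem:shuffle}. After discarding finitely many terms, $\sum|\eta_i|<\eps$. Subtracting $x$, we see that every subsum $\sum_{i\in S}\eta_i$ lies in $H$. Passing to a subsequence and using $H=-H$, we can assume that the $\eta_i$ are positive and decreasing.

We pass to a further subsequence and choose $k_0<k_1<\cdots$ as follows. Set $k_0:=0$, $k_1:=1$ and take $\eta_0\leq\delta_{-1}$. For $i\geq1$, given $k_i$, take $\eta_i\leq\delta_{k_i-1}$ and put $M_i:=\lfloor\eta_{i-1}/\eta_i\rfloor$. By Lemma \ref{lem:expand}(ii), each $m\eta_i$ with $0\leq m\leq M_i$ has a code $(0,e)$ with finite support in $[k_{i-1},\infty)$. Fix these codes, using the zero code for $m=0$, and take $k_{i+1}>k_i$ such that they are all supported in $J_i:=[k_{i-1},k_{i+1})$. Let $c_i(m)$ be the color on $J_i$ of the code of $m\eta_i$, with respect to $H$.

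Every element of $[0,\eta_0)$ has the form $\sum_{i\geq1}m_i\eta_i$ with $0\leq m_i\leq M_i$, and all such sums are less than $\eps$. So it suffices to show that $\sum_{i\in I}m_i\eta_i\in H$, where $I$ is the set of odd or the set of even positive integers. The intervals $J_i$ with $i\in I$ partition a final segment of $\N$. By Lemma \ref{lem:color}(i), whether the sum lies in $H$ depends only on $(c_i(m_i))_{i\in I}$.

For each $i$, consider the directed graph on the colors with an edge from $c_i(m)$ to $c_i(m+1)$ for $0\leq m<M_i$. Let $r_i(m)$ be the distance from $c_i(0)$ to $c_i(m)$. It is less than the number of colors, so we can use induction on $r:=\max_{i\in I}r_i(m_i)$. If $r=0$, the sum lies in $H$ because $0$ does.

Let $r>0$ and $S:=\{i\in I:r_i(m_i)=r\}$. For $i\in S$ choose $m_i'<M_i$ with $r_i(m_i')=r-1$ and $c_i(m'_i+1)=c_i(m_i)$. For $i\in I\setminus S$ put $m'_i:=m_i$. By induction $\sum_{i\in I}m'_i\eta_i\in H$. Adding $\sum_{i\in S}\eta_i$ gives an element of $H$ with the colors $(c_i(m_i))_{i\in I}$. Hence $\sum_{i\in I}m_i\eta_i\in H$.
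\end{proof}

\subsection*{Common sets} For the rest of this section assume (I). The common sets are closed under all first-order operations and include the sets definable in $(\R,<,+,\Z)$.

\begin{lem}\label{lem:omin} Every bounded common $X\subseteq\R$ is a finite union of points and intervals.
\end{lem}
\begin{proof} By Lemma \ref{lem:shuffle}, a countable common subset of $\R$ lies in finitely many cosets of $\Gamma_a$ and in finitely many cosets of $\Gamma_b$. By (I), $\Gamma_a\cap\Gamma_b=\Z$. Hence every bounded countable common subset of $\R$ is finite. This applies to the endpoints of the complementary intervals of the boundary of $X$. So the boundary is finite unless it contains an open interval $I$. Suppose that it does.

For an open interval $I'\subseteq I$, let $T(I')$ be the set of $t\in(-1,1)$ such that $y\in X\Leftrightarrow y+t\in X$ for all $y\in I'$. The union of all $T(I')$ is common. It contains arbitrarily small non-zero numbers, by Lemma \ref{lem:repeat} applied to distinct points of $I$ close to each other. Hence it is uncountable. So $T(I')$ is uncountable for some $I'$ with rational endpoints. Let $2\eps$ be the length of $I'$, and let
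\[
H:=\{h\in(-\eps,\eps)\ :\ y\in X\Leftrightarrow y+h\in X\text{ whenever }y,y+h\in I'\}.
\]
If $t,t'\in T(I')$ and $|t-t'|<\eps$, then $t-t'\in H$, because $y+t=(y+t-t')+t'$. Thus $H$ is uncountable. Clearly $H=-H$. If $h,h'\in H$ and $y,y+h+h'\in I'$, then $y+h$ or $y+h'$ lies in $I'$. Hence $(H+H)\cap(-\eps,\eps)\subseteq H$. By Lemma \ref{lem:group}, the indicator function of $X$ is locally constant on $I'$. This contradicts the choice of $I$.
\end{proof}

\begin{lem}\label{lem:affine} Let $f:I\to\R$ be a continuous function on an open interval whose graph is bounded and common. Then outside a finite set $f$ is locally affine with rational slope.
\end{lem}
\begin{proof} Let $E$ be the set of $h>0$ such that $x\mapsto f(x+h)-f(x)$ is defined and constant on some open interval. By Lemma \ref{lem:repeat} applied to nearby points of the graph, $E$ has arbitrarily small elements. So $E$ is uncountable by Lemma \ref{lem:omin}. A single interval $I'$ with rational endpoints then works for uncountably many $h$, and hence, by Lemma \ref{lem:omin} again, for all $h$ in an open interval $I''$. Write $f(x+h)=f(x)+g(h)$ on $I'\times I''$. Then
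\[
f(x+s)-f(x)=g(h+s)-g(h)
\]
whenever $x,x+s\in I'$ and $h,h+s\in I''$. So for small $s$ the left side does not depend on $x$, and $f$ is affine on $I'$ by continuity.

The same applies to every subinterval of $I$. The set of points at which $f$ is not locally affine is common, since local affineness can be expressed by the midpoint equation. It has empty interior and is therefore finite.

Let $\lambda$ be one of the slopes. For some $\eps>0$, the map $t\mapsto\lambda t$ on $(0,\eps)$ is common. The countable set $\lambda(\Gamma_a\cap(0,\eps))$ is definable in $\Cal R_a$, so it meets only a finite number $N$ of cosets of $\Gamma_a$. If $(N+1)\delta_k<\eps$, the pigeonhole principle gives $\lambda\delta_k\in\Q+\Q a$. Since $1\in\Z\delta_k+\Z\delta_{k+1}$, we get $\lambda\in\Q+\Q a$. By symmetry $\lambda\in\Q+\Q b$, and so $\lambda\in\Q$ by (I).
\end{proof}

\begin{thm}\label{thm:bounded} Every bounded common set is semilinear.
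\end{thm}
\begin{proof} By Lemma \ref{lem:omin}, the common sets induce an o-minimal structure on each interval $(-N,N)$. So cell decomposition \cite[Chapter 3]{vdD} applies to bounded common sets. It suffices to show that every function of $n$ variables with bounded common graph is semilinear. This is clear for $n=0$.

Assume it for at most $n$ variables, so that bounded common cells in $\R^{n+1}$ are semilinear. Let $f$ be a function of $(x,y)\in\R^n\times\R$ with bounded common graph. Let $B$ be the set of points $(x,y)$ of its domain such that $f(x,\cdot)$ is not defined and affine near $y$. By Lemma \ref{lem:affine} and o-minimality, $B$ has finite fibers over $\R^n$. Decompose the domain into cells compatible with $B$ on which $f$ is continuous.

On a cell that is the graph of a function of $x$, the induction hypothesis applies directly. Any other cell is disjoint from $B$. On its fiber over $x$, the function $f(x,\cdot)$ is affine with rational slope $\lambda(x)$. The function $\lambda$ is continuous on a connected set, and hence constant. So $f(x,y)-\lambda y$ is a function of $x$ alone on this cell, and it is semilinear by induction.
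\end{proof}

\begin{cor}\label{cor:finite} Let $(Y_m)_{m\in\Z^l}$ be a common family of subsets of a fixed bounded subset of $\R^n$. Then the family has only finitely many distinct members.
\end{cor}
\begin{proof} We use induction on $n$, the case $n=0$ being trivial. By Theorem \ref{thm:bounded}, each $Y_m$ is semilinear, and so is the union of their boundaries. This union is meager, so it lies in finitely many hyperplanes with rational normal vectors. Each of the finitely many components of the complement of these hyperplanes is contained in or disjoint from $Y_m$. Each hyperplane maps injectively to $\R^{n-1}$ under a coordinate projection, so by induction the $Y_m$ have finitely many traces on it.
\end{proof}

\section{Sets of integers}

Throughout this section we assume (II).

\subsection*{Density} We show that the set $Z-m$ is almost determined by $m\alpha$ modulo $1$, and also by $m\beta$ modulo $1$. By (II), these two quantities are independent.

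\begin{thm}\label{thm:density} Let $Z\subseteq\Z^n$ be common. Then $\Delta_N(Z)$ has Banach density zero for some $N\geq1$.
\end{thm}
\begin{proof} Give $\Cal P(\Z^n)$ the product topology, and let $\Omega$ be the closure of
\[
\{(Z-m,\,m\alpha,\,m\beta):m\in\Z^n\}\quad\text{in}\quad\Cal P(\Z^n)\times\T^n\times\T^n.
\]
The group $\Z^n$ acts on $\Omega$ in the obvious way. Let $F(s)$ be the set of $Y$ with $(Y,s,t)\in\Omega$ for some $t$, and let $F'(t)$ be the set of $Y$ with $(Y,s,t)\in\Omega$ for some $s$.

We first bound the size of $F(s)$. Fix $k\geq1$ and consider those $m$ with $\|m\alpha-s\|\leq1/u_k$. By \eqref{eq:split}, applied to each coordinate, $\|m_{<k}\alpha-s\|\leq3/u_k$. By Fact \ref{fact:cf}(iv) this leaves at most $26^n$ values for $m_{<k}$. If $|j|\leq u_k$, then $m_{<k}+j$ has a code supported in $[0,k)$ by Lemma \ref{lem:expand}(i). Hence $(Z-m)\cap[-u_k,u_k]^n$ is determined by $m_{<k}$ and the color of the greedy code of $m$ on $[k,\infty)$. So the number of traces of members of $F(s)$ on $[-u_k,u_k]^n$ is bounded independently of $s$ and $k$. The same argument applies to $b$. Thus there is $C\in\N$ such that all $F(s)$ and $F'(t)$ have at most $C$ elements.

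Let $\lambda$ be Haar measure on $\T^n$, and let $E_Y$ be the closed set $\{t:Y\in F'(t)\}$. Then $\sum_Y\lambda(E_Y)\leq C$ and $E_{Y-m}=E_Y+m\beta$. Let $A$ be the invariant set $\{Y:\lambda(E_Y)>0\}$. Every $Y\in A$ has a finite orbit. So $E_Y$ is invariant under a dense subgroup of $\T^n$, and hence is all of $\T^n$. Therefore $A$ has at most $C$ elements, and each of them is invariant under $N\Z^n$ for $N:=C!$.

Let $\mu$ be an invariant probability measure on $\Omega$. By (II) and Kronecker's theorem, its image in $\T^n\times\T^n$ is $\lambda\times\lambda$. The set $W:=\{(Y,s,t)\in\Omega:Y\notin A\}$ is $\sigma$-compact, so its projection to $\T^n\times\T^n$ is measurable. The section of this projection at $s$ lies in the null set $\bigcup_{Y\in F(s)\setminus A}E_Y$. By Fubini's theorem, $\mu(W)=0$.

The set of $(Y,s,t)\in\Omega$ with $0\in\Delta_N(Y)$ is a clopen subset of $\Omega$ contained in $W$. If $\Delta_N(Z)$ did not have Banach density zero, a weak limit of orbit averages over growing cubes would be an invariant probability measure giving this set positive mass.
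\end{proof}

\subsection*{Gaps} A \textbf{gap} of $Z\subseteq\N$ is a pair $(z,g)$ such that $z<z+g$ are consecutive elements of $Z$. We call $z$ its left endpoint and $g$ its \textbf{length}. The next lemma concerns $\Cal R_a$ alone.

\begin{lem}\label{lem:gaps} Let $Z\subseteq\N$ be definable in $\Cal R_a$. There is $C\in\N$ such that for every $k$:
\begin{itemize}
\item[(i)] the gaps of length at least $u_k$ can be divided into at most $C$ classes such that $\|(z-z')\alpha\|\leq4/u_k$ and $\|(g-g')\alpha\|\leq4/u_k$ whenever $(z,g)$ and $(z',g')$ are in the same class;
\item[(ii)] at most $C$ numbers in $[u_k,u_{k+1})$ are lengths of gaps.
\end{itemize}
\end{lem}
\begin{proof} We use greedy codes, and colors with respect to the set of gaps. Let $(z,g)$ and $(z',g')$ be gaps of length at least $u_k$ with the same color on $[0,k)$. Then $(z'_{<k}+z_{\geq k},\,g'_{<k}+g_{\geq k})$ is a gap by Lemma \ref{lem:color}(i). Its length is at least $g_{\geq k}\geq u_k$, and its left endpoint differs from $z$ by less than $u_k$. So it is equal to $(z,g)$. Thus the color on $[0,k)$ determines $(z_{<k},g_{<k})$, and (i) follows from \eqref{eq:split}.

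For (ii), it suffices to count the lengths in $[u_k,u_{k+1})$ of gaps with given colors on $[0,k)$ and on $(k,\infty)$. Fix one such gap $(z,g)$. Let $R$ be the set of $(d,e)\in\Z^2$ for which putting the digits $d$ and $e$ at position $k$ of $z$ and $g$ gives a code of a gap. This gap is
\[
(z_{<k}+du_k+z_{\geq k+1},\ g_{<k}+eu_k).
\]
By Lemma \ref{lem:color}(i) and the first paragraph, every length to be counted is $g_{<k}+eu_k$ for some $(d,e)\in R$. Moreover $d$ determines $e$.

Let $D$ be the projection of $R$ to the first coordinate. By Lemma \ref{lem:color}(ii) and quantifier elimination, $D$ is a Boolean combination of residue classes modulo $m_0$ and at most $m_1$ half-lines, where $m_0,m_1\geq1$ depend only on $Z$. So at most $m_0m_1$ elements $d\in D$ have $d+m_0\notin D$. If $(d,e)\in R$ and $d+m_0\in D$, then the gap has length at most $m_0u_k$, so $0\leq e\leq m_0$. Hence $e$ takes at most $m_0m_1+m_0+1$ values.
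\end{proof}

\noindent The next proposition is the main step towards Theorem A. The use of determinants of successive approximation vectors is classical, see for example \cite{DS}.

\begin{prop}\label{prop:sparse} Let $Z\subseteq\N$ be common and have infinitely many gap lengths $g_0<g_1<\cdots$. Then there is $r\in\N$ such that
\begin{itemize}
\item[(i)] $g_{i+r}/g_i\to\infty$ as $i\to\infty$, and
\item[(ii)] $g_{i+r}>g_i^2$ for infinitely many $i$.
\end{itemize}
\end{prop}
\begin{proof} Let $C$ satisfy Lemma \ref{lem:gaps} for both $a$ and $b$. By part (ii) of that lemma,
\begin{equation}\label{eq:between}
\text{for every $i$ there is $k$ with } g_i<u_k\leq g_{i+C},
\end{equation}
and likewise for $b$. Applying this three times gives $g_{i+3C}>2g_i$.

Set $s:=C+C^2$. By \eqref{eq:between} and Lemma \ref{lem:gaps}(i) for $a$ and $b$, two of the numbers $g_{i+C},\dots,g_{i+s}$ have a difference $n_i$ with $\|n_i\alpha\|,\|n_i\beta\|\leq4/g_i$. Thus there is a vector
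\[
w_i=(n_i,\ n_i\alpha+\eps_i,\ n_i\beta+\eps'_i)\in\Z^3\quad\text{with}\quad 0<n_i\leq g_{i+s},\quad|\eps_i|,|\eps'_i|\leq4/g_i .
\]

Set $t:=s+10C$. We claim that $w_i$ and $w_{i+t}$ are linearly independent. Otherwise both are positive integer multiples of one integer vector, whose first coordinate $n$ satisfies $0<n\leq g_{i+s}$ and $\|n\alpha\|\leq4/g_{i+t}$. Take $k$ with $g_{i+s}<u_k\leq g_{i+s+C}$. Fact \ref{fact:cf}(iv) gives $g_{i+t}\leq8u_k\leq8g_{i+s+C}$, contrary to the choice of $t$.

So the cross product $(A_i,B_i,B_i'):=w_i\times w_{i+t}$ is a non-zero integer vector. Direct computation gives
\[
|B_i|,|B'_i|\leq \frac{8g_{i+s+t}}{g_i},\qquad |A_i+B_i\alpha+B'_i\beta|=|\eps_i\eps'_{i+t}-\eps'_i\eps_{i+t}|\leq\frac{32}{g_i^2}.
\]
If $g_{i+s+t}/g_i$ were bounded along a subsequence, some vector $(A,B,B')$ would occur infinitely often and so satisfy $A+B\alpha+B'\beta=0$. This contradicts (II). Hence (i) holds for every $r\geq s+t$.

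Set $r:=s+t+1+21C$, and suppose that $g_{i+r}\leq g_i^2$ for all large $i$. For such $i$ and $i\leq j\leq i+t+1$, subtract multiples of the first coordinate from the other two to get
\[
|\det(w_i,w_{i+t},w_j)|\leq\frac{96\,g_{i+s+t+1}}{g_i^2}<\frac{g_{i+r}}{g_i^2}\leq1.
\]
The determinant is an integer, so it vanishes. Hence the plane $\Pi_i$ spanned by $w_i$ and $w_{i+t}$ contains $w_{i+1}$ and $w_{i+t+1}$, and so $\Pi_{i+1}=\Pi_i$. Thus all $w_i$ with $i$ large lie in one rational plane. This plane contains $\lim w_i/n_i=(1,\alpha,\beta)$, again contradicting (II).
\end{proof}

\subsection*{Algebraic numbers} For algebraic $a$ and $b$, density zero improves to a polylogarithmic bound.

\begin{thm}\label{thm:algebraic} Let $a,b$ be algebraic, and let $D\subseteq\Z$ be a common set of Banach density zero. Then $D$ has at most $(\log L)^{O(1)}$ elements in any interval of length $L$.
\end{thm}
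\begin{proof} We can assume $D\subseteq\N$. Let $C$ satisfy Lemma \ref{lem:gaps} for $D$ and both $a$ and $b$. We claim that for all large real $N$:
\begin{itemize}
\item[$(*)$] an interval of length $N^{3/2}$ contains at most $C^2$ left endpoints of gaps of length at least $N$.
\end{itemize}
By Fact \ref{fact:schmidt} and Fact \ref{fact:cf}(iv), there is $k$ with $N^{0.9}\leq u_k\leq N$, and likewise for $b$. If $(*)$ fails, Lemma \ref{lem:gaps}(i) gives two endpoints whose difference $n$ satisfies $0<n\leq N^{3/2}$ and $\|n\alpha\|,\|n\beta\|\leq4N^{-0.9}$. For large $N$ this contradicts Fact \ref{fact:schmidt} with $\eps=0.05$.

Next we find $K$ such that for large $L$ every interval $J$ of length $L$ has a subinterval of length $L/K$ disjoint from $D$. Suppose $J$ has no such subinterval. Then the gaps inside $J$ have length at most $L/K$, and total length at least $L-2L/K$. Fix $N_0$ such that $(*)$ holds for $N\geq N_0$. For such $N$, the gaps inside $J$ with length in $[N,2N)$ have total length at most $2C^2(LN^{-1/2}+N)$. Summing over $N=2^jN_0\leq L/K$, we get
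\[
L-2L/K\ \leq\ N_0\,\#(D\cap J)+8C^2LN_0^{-1/2}+4C^2L/K .
\]
If $N_0$ and $K$ are large enough, this fails for all large $L$, since $D$ has Banach density zero.

Let $f(L)$ be the largest number of elements of $D$ in an interval of length $L$. Let $L$ be large and put $N:=L^{2/3}$. By $(*)$, the elements of $D$ in such an interval form at most $C^2+1$ runs in which consecutive elements differ by less than $N$. By the previous paragraph, each run has diameter at most $KN\leq L^{3/4}$. Hence $f(L)\leq(C^2+1)f(L^{3/4})$. Iterating this $O(\log\log L)$ times gives the result.
\end{proof}

\section{Comparing $\Cal R_a$ and $\Cal R_b$}

We no longer assume (I) or (II). We first show what happens when one of them fails.

\begin{lem}\label{lem:dependent} If \emph{(I)} fails, then $\Cal R_a$ and $\Cal R_b$ have the same $\emptyset$-definable bounded sets. If \emph{(II)} fails, they have the same $\emptyset$-definable subsets of $\Z^n$.
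\end{lem}
\begin{proof} For irrational $\xi>0$, let $\Cal T_\xi$ be the structure with the two sorts $(\Z,<,+)$ and $([0,1),<,+\bmod 1)$ and the map $n\mapsto n\xi\bmod1$. Identifying $n$ with $n\xi$, we see that $\Cal R_\xi$ $\emptyset$-defines $\Cal T_\xi$, as well as the surjection
\[
\Z\times\{0,\dots,\lfloor\xi\rfloor\}\times[0,1)\to\R,\qquad(n,j,y)\mapsto n\xi+j+y.
\]
The preimages of $=$, $<$, $+$ and $\Z\xi$ under this map are $\emptyset$-definable in $\Cal T_\xi$ by a finite case distinction, because $j+y$ is bounded. The preimage of $\Z$ is given by $n\xi+y\equiv0\bmod1$. Hence $\Cal R_\xi$ and $\Cal T_\xi$ have the same $\emptyset$-definable subsets of $(\Z\xi)^n$ and of $[0,1)^n$.

Let $\xi'=(r+s\xi)/q$ be positive and irrational, with $r,s,q\in\Z$ and $q\geq1$. Then $(qn+j)\xi'\equiv sn\xi+j\xi'\bmod 1$. For $0\leq j<q$ the element $j\xi'\bmod1$ is $\emptyset$-definable in $\Cal T_\xi$, as one of the $q$ solutions of $qy\equiv js\xi$. So $\Cal T_\xi$ $\emptyset$-defines $\Cal T_{\xi'}$, and conversely by symmetry.

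The first statement follows with $(\xi,\xi')=(a,b)$. For the second take $(\xi,\xi')=(\alpha,\beta)$, and note that $x\mapsto x/a$ carries $\Cal R_a$ to $\Cal R_\alpha$ with the two predicates exchanged.
\end{proof}

\begin{proof}[Proof of Theorems B and C] The sufficiency of (I) and (II), and the statement on algebraic numbers, are Theorems \ref{thm:bounded}, \ref{thm:density} and \ref{thm:algebraic}. If (I) fails, the countably infinite set $\Gamma_a\cap[0,1)$ is $\emptyset$-definable in both structures, and it is not semilinear. If (II) fails, then
\[
S_a:=\{n\in\Z\ :\ n\in\Z a+[0,a/2)\}
\]
is $\emptyset$-definable in both structures. By equidistribution, $\Delta_N(S_a)$ has density $2\|N\alpha\|>0$ for every $N\geq1$.
\end{proof}

\subsection*{Excluding sparse sets} The hypothesis of Theorem A enters only through the next lemma. Its recurrent case is close to the fact that transducers preserve recurrence, for which see \cite{BGKPV}. Our automata also look ahead, so we give a direct proof by the Auslander--Ellis argument with idempotent ultrafilters, see \cite[Chapter 19]{HS}.

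\begin{lem}\label{lem:steady} Let $G=\{g_0<g_1<\cdots\}\subseteq\N_{>0}$ be infinite and $\emptyset$-definable in $\Cal R_a$, and let $r\in\N$.
\begin{itemize}
\item[(i)] If $a$ is recurrent, then $\liminf_i g_{i+r}/g_i<\infty$.
\item[(ii)] If $a$ is Hurwitzian, then $g_{i+r}\leq g_i^2$ for all large $i$.
\end{itemize}
\end{lem}
\begin{proof} Let $X:=\{(x,y):G\cap[x,y)\neq\emptyset\}$, and let $K$ be the infinite set of $k$ with $(u_k,u_{k+1})\in X$. Let $\ell_k$ and $\rho_k$ be the colors with respect to $X$ of the zero blocks on $[0,k)$ and $[k,\infty)$. The pair $(u_k,u_{k+1})$ has a code that vanishes outside the positions $k,k+1$ and whose entries there do not depend on $k$. No parameters are involved. So there is a finite Presburger partition of $\Z$ such that, writing $\bar a_k$ for the class of $a_k$, the following hold by rules independent of $k$:
\begin{itemize}
\item[(a)] $(\ell_k,\bar a_k)$ determines $\ell_{k+1}$;
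\item[(b)] $(\bar a_k,\rho_{k+1})$ determines $\rho_k$;
\item[(c)] the word $\bar a_k\bar a_{k+1}\cdots$ determines $\rho_k$;
\item[(d)] $(\ell_k,\bar a_k,\bar a_{k+1},\rho_{k+2})$ determines whether $k\in K$.
\end{itemize}

(i) Take $k_0$ as in the definition of recurrence. Put $\mathbf a:=(a_k)_{k\geq k_0}$ and $z:=(a_k,\ell_k,\rho_k)_{k\geq k_0}$. After adding a point $\infty$ to $\N$, both are points of compact sequence spaces with shift $T$. For an ultrafilter $p$ on $\N$, write $T^px$ for the limit of $T^mx$ along $p$. The non-principal $p$ with $T^p\mathbf a=\mathbf a$ form a non-empty closed subsemigroup of the Stone--\v{C}ech compactification of $\N$. So one of them is idempotent. For this $p$ let
\[
z':=T^pz=(a_k,\ell'_k,\rho'_k)_{k\geq k_0}.
\]
Every finite block of $z'$ occurs in $z$, so $z'$ obeys (a) and (b). Since $T^pz'=z'$, every finite block of $z'$ occurs in $z'$ infinitely often. Since $T^pz'=T^pz$, we have $(\ell_k,\rho_k)=(\ell'_k,\rho'_k)$ for infinitely many $k$. By (a) and (b), $z$ and $z'$ agree from some point on.

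By (d), there is now a block of some length $L$ that occurs in $z$ infinitely often, and each occurrence of which covers at least $r+1$ elements of $K$. An occurrence at position $k$ gives $r+1$ elements of $G$ in $[u_k,u_{k+L})$. The ratio $u_{k+L}/u_k$ is at most $\prod_{k\leq j<k+L}(a_j+1)$, and this product is the same for all occurrences.

(ii) The sequence $(\bar a_k)$ is ultimately periodic. By (a), (c) and (d), so is $K$. Hence there is $L$ such that $g_i\in[u_k,u_{k+1})$ implies
\[
g_{i+r}<u_{k+L}\leq g_i\prod_{k\leq j<k+L}(a_j+1).
\]
The product grows at most polynomially in $k$, while $g_i\geq u_k\geq2^{(k-1)/2}$.
\end{proof}

\begin{fact}[Michaux and Villemaire \cite{MV}]\label{fact:mv} If $Z\subseteq\Z^n$ is not Presburger, then $(\Z,<,+,Z)$ $\emptyset$-defines an infinite subset of $\N$ with unbounded gap lengths.
\end{fact}

\noindent This is stated in \cite{MV} for subsets of $\N^n$. The version above follows by treating each orthant separately.

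\begin{cor}\label{cor:presburger} Let $a$ be recurrent or Hurwitzian and assume \emph{(II)}. If $Z\subseteq\Z^n$ is $\emptyset$-definable in $\Cal R_a$ and definable in $\Cal R_b$, then $Z$ is Presburger.
\end{cor}
\begin{proof} Otherwise Fact \ref{fact:mv} gives a common subset of $\N$ whose set of gap lengths is infinite and $\emptyset$-definable in $\Cal R_a$. Then Proposition \ref{prop:sparse} contradicts Lemma \ref{lem:steady}.
\end{proof}

\subsection*{The intersection} We can now describe the sets that the two structures share.

\begin{thm}\label{thm:main} Let $a$ be recurrent or Hurwitzian, and assume at least one of \emph{(I)} and \emph{(II)}. Let $X\subseteq\R^n$ be $\emptyset$-definable in $\Cal R_a$. Then $X$ is definable in $\Cal R_b$ if and only if it is a finite union of sets $Z+Y$, where $Z\subseteq\Z^n$ and $Y\subseteq[0,1)^n$ are $\emptyset$-definable in $\Cal R_a$ and
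\begin{itemize}
\item $Y$ is semilinear if \emph{(I)} holds,
\item $Z$ is Presburger if \emph{(II)} holds.
\end{itemize}
\end{thm}
\begin{proof} Such unions are definable in $\Cal R_b$ by Lemma \ref{lem:dependent}. Conversely, let $X$ be definable in $\Cal R_b$, and put $X_m:=(X-m)\cap[0,1)^n$ for $m\in\Z^n$. Each set $Y=X_m$, and the corresponding set $Z=\{m':X_{m'}=Y\}$, is common and $\emptyset$-definable in $\Cal R_a$. By Theorem \ref{thm:bounded} and Corollary \ref{cor:presburger}, it remains to show that there are only finitely many distinct $X_m$. If (I) holds, this is Corollary \ref{cor:finite}.

Suppose that (I) fails, so that (II) holds, and that there are infinitely many distinct $X_m$. For $u\in U$, let $p(u)$ be the least value of $|m|$ such that $X_m\neq X_{m'}$ for all $m'\in\Z^n$ with $|m'|<u$. Since $p(u)\geq u$, the set $p(U)$ is infinite and has $O(\log N)$ elements below $N$. So it is not Presburger. It is $\emptyset$-definable in $\Cal R_a$.

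Let $\iota:\Z\to[0,a)$ be reduction modulo $a$, which is injective, and apply it to tuples coordinatewise. The sets
\begin{align*}
W_0&:=\{(\iota(u),\iota(m'))\ :\ u\in U,\ |m'|<u\},\\
W_1&:=\{(\iota(m'),y)\ :\ m'\in\Z^n,\ y\in X_{m'}\}
\end{align*}
are bounded and $\emptyset$-definable in $\Cal R_a$. By Lemma \ref{lem:dependent} they are definable in $\Cal R_b$. The map $\iota(u)\mapsto p(u)$ is definable in $(\R,<,+,\Z,X,W_0,W_1)$. Hence $p(U)$ is definable in $\Cal R_b$, which contradicts Corollary \ref{cor:presburger}.
\end{proof}

\begin{proof}[Proof of Theorem A] Theorem \ref{thm:main} shows that (2) implies (1). If (2) fails, then $\Gamma_a\cap[0,1)$ or $S_a$ is $\emptyset$-definable in both structures, and neither is definable in $(\R,<,+,\Z)$.
\end{proof}

\section{Optimality and open questions}

\subsection*{1} We prove Theorem D. Enumerate the non-zero polynomials in $\Z[x,y]$ as $Q_0,Q_1,\dots$. We construct $a=[a_0;a_1,\dots]$ and $b=[b_0;b_1,\dots]$ such that $u_{2j}=v_{2j}$ for all $j$, where $(v_k)$ is defined from $b$ as $(u_k)$ is from $a$. This holds for $j=0$.

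Suppose $a_k$ and $b_k$ have been chosen for $k<2j$ and that $u_{2j}=v_{2j}$. A non-zero polynomial does not vanish on a product of two infinite sets. So we can choose $a_{2j},b_{2j}\geq1$ with
\[
Q_j([a_0;\dots,a_{2j}],[b_0;\dots,b_{2j}])\neq0.
\]
Set $a_{2j+1}:=Nv_{2j+1}$ and $b_{2j+1}:=Nu_{2j+1}$, with $N$ so large that $Q_j(a,b)\neq0$ however the expansions are continued. Then
\[
u_{2j+2}=Nu_{2j+1}v_{2j+1}+u_{2j}=v_{2j+2}.
\]
The resulting $a$ and $b$ are algebraically independent. By Fact \ref{fact:cf}(ii), the set $\{u_{2j}:j\in\N\}$ differs from $U\cap S_a$ by a finite set. So it is $\emptyset$-definable in $\Cal R_a$, and by symmetry in $\Cal R_b$. It is infinite and has density zero, so it is not definable in $(\R,<,+,\Z)$.

\subsection*{2} Suppose (I) and (II) both fail, say $b=r+sa$ and $1/b=r'+s'/a$ with rational coefficients. Then $(r+sa)(r'a+s')=a$. Hence either $b\in\Q a$, or $a$ and $b$ generate the same quadratic field. These are the only pairs left out by the assumption on (I) and (II) in Theorem \ref{thm:main}.

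\subsection*{3} Let $a$ and $b$ be quadratic with $\Q(a)\neq\Q(b)$, and let $X$ be $\emptyset$-definable in both structures. Then the conclusion of Theorem A holds without parameters, which recovers the answer given in \cite{HMS}. Indeed, by definable choice in $(\R,<,+,1)$, each semilinear set $X_m$ has defining parameters that are $\emptyset$-definable in both structures. By Proposition \ref{prop:regular}, a real number that is $\emptyset$-definable in $\Cal R_a$ has an ultimately periodic code, and so lies in $\Q(a)$. Thus the parameters lie in $\Q(a)\cap\Q(b)=\Q$.

\subsection*{4} Corollary \ref{cor:presburger} contains a Cobham theorem for the structures studied in \cite{Sturm}. Let $\mathbf s$ be the characteristic Sturmian word of slope $\alpha$, and let $\mathbf t$ be any Sturmian word of slope $\beta$. Then $\mathbf s$ is $\emptyset$-definable in $\Cal R_a$ and $\mathbf t$ is definable in $\Cal R_b$. So if $1/\alpha$ is recurrent or Hurwitzian and $1,\alpha,\beta$ are linearly independent over $\Q$, every relation definable in both $(\N,+,\mathbf s)$ and $(\N,+,\mathbf t)$ is definable in $(\N,+)$.

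\subsection*{5} We do not know whether the conclusion of Theorem A holds for all pairs of algebraic numbers. Algebraic numbers of degree at least three are expected to be recurrent, but this is open. For such pairs, Theorems B and C are what we can prove unconditionally. We also do not know an exact description of the numbers $a$ for which the equivalence in Theorem A holds for every $b$.

\begin{thebibliography}{99}

\bibitem{BSS} A. Baranwal, L. Schaeffer and J. Shallit, \emph{Ostrowski-automatic sequences: theory and applications}, Theoret. Comput. Sci. 858 (2021), 122--142.

\bibitem{BGKPV} V. Berth\'e, H. Goulet-Ouellet, T. Karimov, D. Perrin and M. Vahanwala, \emph{Preservation theorems for transducer outputs}, arXiv:2606.30013.

\bibitem{Bes} A. B\`es, \emph{An extension of the Cobham--Sem\"enov theorem}, J. Symbolic Logic 65 (2000), 201--211.

\bibitem{BBB} B. Boigelot, J. Brusten and V. Bruy\`ere, \emph{On the sets of real numbers recognized by finite automata in multiple bases}, Log. Methods Comput. Sci. 6 (2010), no. 1.

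\bibitem{BBL} B. Boigelot, J. Brusten and J. Leroux, \emph{A generalization of Semenov's theorem to automata over real numbers}, Automated Deduction, CADE-22, Springer, 2009, 469--484.

\bibitem{Buchi} J. R. B\"uchi, \emph{On a decision method in restricted second order arithmetic}, Logic, Methodology and Philosophy of Science, Stanford Univ. Press, 1962, 1--11.

\bibitem{Cobham} A. Cobham, \emph{On the base-dependence of sets of numbers recognizable by finite automata}, Math. Systems Theory 3 (1969), 186--192.

\bibitem{DS} H. Davenport and W. M. Schmidt, \emph{Approximation to real numbers by algebraic integers}, Acta Arith. 15 (1969), 393--416.

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge Univ. Press, 1998.

\bibitem{Durand} F. Durand, \emph{Cobham's theorem for substitutions}, J. Eur. Math. Soc. 13 (2011), 1799--1814.

\bibitem{FV} S. Feferman and R. L. Vaught, \emph{The first order properties of products of algebraic systems}, Fund. Math. 47 (1959), 57--103.

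\bibitem{H} P. Hieronymi, \emph{Expansions of the ordered additive group of real numbers by two discrete subgroups}, J. Symb. Log. 81 (2016), 1007--1027.

\bibitem{Sturm} P. Hieronymi, D. Ma, R. Oei, L. Schaeffer, C. Schulz and J. Shallit, \emph{Decidability for Sturmian words}, Log. Methods Comput. Sci. 20 (2024), no. 3, paper 12.

\bibitem{HMS} P. Hieronymi, S. Manthe and C. Schulz, \emph{A Cobham theorem for scalar multiplication}, arXiv:2407.15118.

\bibitem{HT} P. Hieronymi and M. Tychonievich, \emph{Interpreting the projective hierarchy in expansions of the real line}, Proc. Amer. Math. Soc. 142 (2014), 3259--3267.

\bibitem{HW} P. Hieronymi and E. Walsberg, \emph{A tetrachotomy for expansions of the real ordered additive group}, Selecta Math. 27 (2021), arXiv:1709.03150.

\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v{C}ech compactification}, de Gruyter, 1998.

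\bibitem{KRB} \L. Kaiser, S. Rubin and V. B\'ar\'any, \emph{Cardinality and counting quantifiers on $\omega$-automatic structures}, STACS 2008, 385--396.

\bibitem{KL} D. Kuske and M. Lohrey, \emph{First-order and counting theories of $\omega$-automatic structures}, J. Symbolic Logic 73 (2008), 129--150.

\bibitem{MV} C. Michaux and R. Villemaire, \emph{Presburger arithmetic and recognizability of sets of natural numbers by automata: new proofs of Cobham's and Semenov's theorems}, Ann. Pure Appl. Logic 77 (1996), 251--277.

\bibitem{Miller} C. Miller, \emph{Expansions of dense linear orders with the intermediate value property}, J. Symbolic Logic 66 (2001), 1783--1790.

\bibitem{RS} A. M. Rockett and P. Sz\"usz, \emph{Continued fractions}, World Scientific, 1992.

\bibitem{Schmidt} W. M. Schmidt, \emph{Diophantine approximation}, Lecture Notes in Math. 785, Springer, 1980.

\bibitem{Semenov} A. L. Sem\"enov, \emph{The Presburger nature of predicates that are regular in two number systems}, Sibirsk. Mat. Zh. 18 (1977), 403--418.

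\bibitem{Weis} V. Weispfenning, \emph{Mixed real-integer linear quantifier elimination}, ISSAC 1999, ACM, 129--136.

\end{thebibliography}

\end{document}
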